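\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\g{\mathfrak{g}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\diag{\mathop{\rm diag}\nolimits}
\def\Ric{{\rm Ric}}
\def\tu{\tilde u}
\def\tF{\widetilde F}
\def\tG{\widetilde G}
\def\tH{\widetilde H}
\def\tA{\widetilde A}
\def\tPhi{\widetilde\Phi}
\def\ep{\epsilon}
\begin{document}
\title{Nonabelian duals of homogeneous plane waves in any dimension and their plurality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the nonabelian T--duals of singular homogeneous plane waves of
arbitrary dimension with respect to all isometry groups that act freely and
transitively. Regular waves are included when the group contains the null
translation. Every dual satisfies the ordinary conformal invariance conditions
with an explicit dilaton, although the groups are generally not unimodular. We
determine exactly which duals are again plane waves and give their profile and
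torsion in closed form.

We then find a criterion for Poisson--Lie T--plurality. For the isotropic wave
with profile $k/u^2$, $k\neq0$, in any dimension, two duals are Poisson--Lie
T--plural if and only if the dualizing groups are conjugate. This answers a
question of Hlavat\'y and Turek. In four dimensions we obtain, for every
$k\neq0$, a new one--parameter family of exact dual backgrounds, no two of which
are plural.
\end{abstract}
Keywords: Sigma model, nonabelian T--duality, Poisson--Lie T--plurality, plane wave

\section{Introduction}
Plane waves are among the few time--dependent backgrounds whose sigma models are
under control to all orders in $\alpha'$, and some of the homogeneous ones can be
solved \cite{papa,blau}. It is natural to ask which other backgrounds can be
reached from them by nonabelian T--duality \cite{oq}, or by its extensions,
Poisson--Lie T--duality \cite{klise} and T--plurality \cite{unge}.

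Hlavat\'y and Turek \cite{ht} dualized the four--dimensional isotropic wave of
\cite{papa} with respect to two types of isometry subgroups and found the
dilatons. They left open whether the two duals are related by Poisson--Lie
T--plurality. Hlavat\'y and Petr \cite{hp13} recognized both duals as plane waves
and solved their classical equations of motion. Many duals and plurals of
four--dimensional flat space also turned out, case by case, to be plane waves
\cite{hp14,hnp}. On the geometric side, Alekseevsky and Galaev \cite{ag} gave an
algebraic criterion for a homogeneous plane wave to be a Lie group with an
invariant metric, and the four--dimensional case is worked out in \cite{gr1,gr2}.

The purpose of this paper is to treat all dimensions and all freely and
transitively acting groups at once, and to settle the question of plurality. We
obtain three results. The first is the dilaton (\ref{dilaton}), which makes every
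dual conformally invariant at one loop. This is not automatic, because duals with
respect to non--unimodular groups are in general anomalous \cite{egrsv} and solve
only the generalized supergravity equations \cite{hko}. That the anomaly can
disappear when the associated Killing vector is null was observed by Wulff
\cite{wulff}. The second result is a necessary and sufficient condition for the
dual to be a plane wave, together with its Brinkmann form
(\ref{dualh})--(\ref{dualA}). The third is the plurality criterion (\ref{flip}).
It shows that different dualizing groups of the isotropic wave never give
Poisson--Lie T--plural models, even when their Drinfel'd doubles are isomorphic.

All three follow from expressing the dual geometry and the Drinfel'd double
through the Levi--Civita connection of the original metric. This is done in the
next section.

\section{Elements of nonabelian T--duality}\label{secT}
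A sigma model with the Lagrangian $\partial_-\phi^\mu F_{\mu\nu}\partial_+\phi^\nu$,
where $F=G+B$ and $H=dB$, is conformally invariant at one loop if there is a
dilaton $\Phi$ such that
\begin{align}
0&=R_{\mu\nu}-\nabla_\mu\nabla_\nu\Phi-\tfrac14H_{\mu\kappa\lambda}H_\nu{}^{\kappa\lambda},\label{bt1}\\
0&=\nabla^\kappa\Phi\,H_{\kappa\mu\nu}+\nabla^\kappa H_{\kappa\mu\nu},\label{bt2}\\
0&=R-2\nabla^2\Phi-(\nabla\Phi)^2-\tfrac1{12}H^2.\label{bt3}
\end{align}
The conventions are those of \cite{ht}. The first two equations imply that the
right--hand side of the third is locally constant \cite{cfmp}.

Our original backgrounds have $B=0$. By a \emph{dualizing algebra} we mean a Lie
algebra $\g$ of Killing vectors that is mapped isomorphically onto the tangent
space at some point. The metric at this point gives a scalar product
$E_0=(\cdot,\cdot)$ on $\g$, and the background is locally the corresponding
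left--invariant metric on the group of $\g$.\footnote{The Killing vector of
$x\in\g$ is minus the right--invariant field. In the formulas below, elements of
$\g$ are regarded as left--invariant fields.} Two dualizing algebras are
\emph{conjugate}, i.e.\ related by a local isometry, if and only if they are
isomorphic as Lie algebras with scalar products. The Levi--Civita connection
$\Lambda_xy=\nabla_xy$ and its curvature satisfy
\begin{gather}
2(\Lambda_xy,z)=([x,y],z)-([y,z],x)+([z,x],y),\label{koszul}\\
[x,y]=\Lambda_xy-\Lambda_yx,\qquad {\cal R}(x,y)=[\Lambda_x,\Lambda_y]-\Lambda_{[x,y]}.\label{curv}
\end{gather}
The dual model lives on $\g^*$ and is given by \cite{oq,klise}
\begin{equation}\label{dual}
\tF(\xi)=(E_0-\Pi(\xi))^{-1},\qquad \Pi(\xi)(x,y)=\xi([x,y]),\qquad\xi\in\g^*.
\end{equation}

\subsection{Curvature of the dual background}
The identities of this subsection are special cases of the Courant algebroid
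description of duality \cite{hitchin,sv}. We derive them directly in the form
that we need.

Let $\hat z(\xi)=\xi(z)$ be the linear function on $\g^*$ given by $z\in\g$, and
define vector fields $V^\pm_x$ by
\begin{equation}\label{frames}
V_x^\pm\hat z=\widehat{[x,z]}\pm(x,z).
\end{equation}
From (\ref{dual}), (\ref{koszul}) and the Jacobi identity we get
\begin{gather*}
\tF(V_x^-,\cdot)=-d\hat x,\qquad \tF(\cdot,V_x^+)=d\hat x,\qquad \tG(V_x^\pm,V_y^\pm)=(x,y),\\
[V_x^-,V_y^+]=V^+_{\Lambda_xy}-V^-_{\Lambda_yx}.
\end{gather*}
Let $\nabla^\pm$ be the connections with coefficients
$\widetilde\Gamma_{\mu\nu}^\lambda\mp\frac12\tH_{\mu\nu}{}^\lambda$. Writing out
components one finds
\begin{align*}
2\tG(\nabla^+_XY,\cdot)&={\cal L}_X\big(\tF(\cdot,Y)\big)+\iota_Yd\big(\tF(X,\cdot)\big)+\tF([X,Y],\cdot),\\
\nabla^-_YX&=\nabla^+_XY-[X,Y].
\end{align*}
For $X=V_x^-$ and $Y=V_y^+$ the right--hand side of the first formula is
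$d\widehat{[x,y]}+\tF(V^+_{\Lambda_xy},\cdot)+d\widehat{\Lambda_yx}=2\tG(V^+_{\Lambda_xy},\cdot)$.
Therefore
\begin{equation}\label{conn}
\nabla^\pm_{V^\mp_x}V^\pm_y=V^\pm_{\Lambda_xy}.
\end{equation}
The curvature of $\nabla^+$ can be written as
\begin{equation}\label{Rplus}
R^+(X,Y)Y'=\nabla^+_X\nabla^+_YY'-(\nabla^+_Y{\cal Q})X-{\cal Q}\nabla^-_XY,
\qquad{\cal Q}X=\nabla^+_XY'.
\end{equation}
We put $Y=V_y^-$, $Y'=V_z^+$ and take the trace over $X=V_x^+$. This gives
\[
\Ric^+(V_y^-,V_z^+)={\rm div}\,V^+_{\Lambda_yz}-V_y^-\,{\rm div}\,V_z^+-\tr(x\mapsto\Lambda_{\Lambda_xy}z).
\]
Let $\chi(x)=\tr{\rm ad}_x$ and $\Psi=\ln|\det(E_0-\Pi)|$. Since
$\tG=\tF E_0\tF^\top$, the volume density of $\tG$ is proportional to $e^{-\Psi}$,
so that ${\rm div}\,V_x^+=\chi(x)-V_x^+\Psi$. The same calculation on the original
group, where ${\rm div}\,x=-\chi(x)$, gives
$\Ric(y,z)=-\chi(\Lambda_yz)-\tr(x\mapsto\Lambda_{\Lambda_xy}z)$. Subtracting, we
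obtain
\begin{equation}\label{ricci}
(\Ric^+-\nabla^+d\Psi)(V_y^-,V_z^+)=\Ric(y,z)+2\chi(\Lambda_yz).
\end{equation}
Equations (\ref{bt1}) and (\ref{bt2}) are the symmetric and antisymmetric parts of
$\Ric^+=\nabla^+d\Phi$.

For (\ref{bt3}) we shall need only the values at $\xi=0$. Let $f_{abc}$ be the
components of $([\cdot,\cdot],\cdot)$, and put $\kappa_1=f_{abc}f^{abc}$,
$\kappa_2=f_{abc}f^{acb}$. With indices moved by $E_0$, the expansion of
(\ref{dual}) to second order reads
\[
\tG_{ab}=(E_0)_{ab}-\Pi_{ca}\Pi^c{}_b,\qquad\widetilde B_{ab}=\Pi_{ab},\qquad
\Psi={\rm const}+\tfrac12\Pi_{ab}\Pi^{ab}.
\]
Hence at $\xi=0$
\begin{equation}\label{origin}
\widetilde R=2\kappa_1-\kappa_2-(\chi,\chi),\quad \tH^2=3\kappa_1-6\kappa_2,\quad
\nabla^2\Psi=\kappa_1,\quad d\Psi=0.
\end{equation}
The right--hand side of (\ref{bt3}) with $\Phi=\Psi$ is there equal to
\begin{equation}\label{scal}
-\tfrac14\kappa_1-\tfrac12\kappa_2-(\chi,\chi).
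\end{equation}
This is the standard expression for the scalar curvature of the original
left--invariant metric \cite[Ch.~7]{besse}, valid in any signature.

\subsection{Plurality of semi--Abelian models}
The model and its dual are both determined by the Drinfel'd double
$\mathfrak d=\g\ltimes\g^*$, its bilinear form $\langle\cdot,\cdot\rangle$ and the
subspaces ${\cal E}^\pm=\{x_\pm=x\pm E_0x\}$. Poisson--Lie T--plurality changes
the decomposition of $\mathfrak d$ and keeps these data \cite{unge}. The models
built from $\g$ and $\g'$ are thus \emph{plural} if there is an isomorphism
$\mathfrak d\to\mathfrak d'$ that preserves the bilinear forms and maps
${\cal E}^\pm$ to ${\cal E}'^\pm$. Its existence is the problem posed in \cite{ht}.

Let $\tau(x,y,z)=([x,y],z)+([y,z],x)+([z,x],y)$. We have
$\langle x_\pm,y_\pm\rangle=\pm2(x,y)$ and, by (\ref{koszul}),
\[
\langle[x_\mp,y_\pm],z_\pm\rangle=\pm2(\Lambda_xy,z),\qquad
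\langle[x_\pm,y_\pm],z_\pm\rangle=\pm\tau(x,y,z).
\]
These are all the structure constants of $\mathfrak d$. The models are therefore
plural if and only if there are two linear isometries $O_\pm:\g\to\g'$ such that
\begin{equation}\label{plural}
\Lambda'_{O_\mp x}\,O_\pm=O_\pm\Lambda_x,\qquad O_\pm^*\tau'=\tau .
\end{equation}

\section{Homogeneous plane waves and their dualizing algebras}\label{secW}
A non--flat homogeneous plane wave in $d+2$ dimensions has the form \cite{blau}
\begin{equation}\label{wave}
G=2\,du\,dv+\vec x^{\top}A(u)\vec x\,du^2+d\vec x^{\,2},\qquad
A(u)=u^{-2\ep}e^{-tL}A_0e^{tL},
\end{equation}
where $A_0\neq0$ is symmetric and $L$ is antisymmetric. For \emph{singular} waves
$\ep=1$ and $t=\ln u$, and for \emph{regular} waves $\ep=0$ and $t=u$. The matrix
$L$ is not unique if the wave has rotational symmetries.

We need the connection $\Lambda$ of an arbitrary dualizing algebra. Equation
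(\ref{riccati}) below plays the role of the existence conditions of
\cite{ag,gr2}, and we claim no novelty for existence.

\subsection{Structure of the algebras}
The curvature operators of (\ref{wave}) are null rotations about $\partial_v$, and
a nonzero null rotation preserves just one null line. The direction of
$\partial_v$ is therefore invariant under isometries and is spanned by a
left--invariant field $Z=\lambda\partial_v$. We put $\theta=(Z,\cdot)$ and choose a
null vector $D\in\g$ with $\theta(D)=1$. Let $W\cong{\bf R}^d$ be the orthogonal
complement of $Z$ and $D$. The map $w\mapsto{\cal R}(w,D)D$ on $W$ has constant
norm, and it is orthogonally equivalent to $-\lambda^{-2}A(u)$. We can thus
normalize $\lambda=-u^{-\ep}$, which gives
\[
\theta=-dt,\qquad\Lambda_xZ=\ep\,\theta(x)Z.
\]

For $a\in{\bf R}$, $N\in\mathfrak{so}(W)$ and $m\in W$, denote by $\{a,N,m\}$ the
operator
\[
Z\mapsto aZ,\qquad w\mapsto Nw+(m,w)Z,\qquad D\mapsto-aD-m.
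\]
Every $\Lambda_x$ is of this form, and
\[
[\{a,N,m\},\{a',N',m'\}]=\{0,[N,N'],(a+N)m'-(a'+N')m\}.
\]
We place the unit of the group at $t=0$. The curvature is then
\begin{equation}\label{wavecurv}
{\cal R}(Z,\cdot)=0,\qquad{\cal R}(w,w')=0,\qquad{\cal R}(w,D)=\{0,0,A_0w\}.
\end{equation}

Consider first $\Lambda_Z=\{0,N,m\}$. A change of $D$ shifts $m$ by an arbitrary
vector in the image of $N$, so we may assume $Nm=0$. Then $[Z,m]=|m|^2Z$, and
${\cal R}(Z,m)=0$ gives $[\Lambda_Z,\Lambda_m]=|m|^2\Lambda_Z$. Both operators
belong to the Euclidean algebra $a=0$, whose adjoint maps have only imaginary
eigenvalues. Hence $m=0$. Now ${\cal R}(Z,D)=0$ gives $[N,N_D]=-\ep N$, where $N_D$
is the rotational part of $\Lambda_D$, and so $\ep\tr N^2=0$.

For singular waves this proves $\Lambda_Z=0$. As $\Lambda_Z$ is, up to sign, the
covariant derivative of the corresponding Killing vector at the unit, it means
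that \emph{every dualizing algebra of a singular wave contains $\partial_v$}. For
regular waves we assume this from now on.

We can now write
\begin{equation}\label{Lambda}
\Lambda_Z=0,\qquad\Lambda_w=\{0,\varphi_w,Tw\},\qquad\Lambda_D=\{\ep,L,\ell\}.
\end{equation}
The notation agrees with (\ref{wave}). Indeed, the vectors $e^{tL}w$ are parallel
modulo $Z$ along the integral curve of $D$, so they give the transverse Brinkmann
frame, in which the profile is $u^{-2\ep}e^{-tL}A_0e^{tL}$. With
\[
M=L+T,\qquad\Omega=T^\top-T
\]
the nonzero commutators are
\begin{equation}\label{cr}
\begin{gathered}
{}[D,Z]=\ep Z,\qquad[D,w]=Mw+(\ell,w)Z,\\
[w,w']=\varphi_ww'-\varphi_{w'}w+(w,\Omega w')Z.
\end{gathered}
\end{equation}
The last two conditions in (\ref{wavecurv}) read
\begin{gather}
[\varphi_w,\varphi_{w'}]=\varphi_{\varphi_ww'-\varphi_{w'}w},\qquad
\varphi_wTw'-\varphi_{w'}Tw=T(\varphi_ww'-\varphi_{w'}w),\label{c1}\\
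[L,\varphi_w]=\varphi_{Mw},\qquad A_0w=(T^2-\ep T+[T,L])w+\varphi_w\ell.\label{c2}
\end{gather}
We call the algebra \emph{translational} if $\varphi=0$, i.e.\ if the algebra
$Z^\perp/{\bf R}Z$, which acts on the wave fronts, is Abelian.

The first equation in (\ref{c1}) says that $Z^\perp/{\bf R}Z$, with its positive
definite scalar product and Levi--Civita connection $\varphi$, is flat. By
Milnor's theorem \cite[Thm.~1.5]{milnor} it is the orthogonal sum of an Abelian
ideal and an Abelian subalgebra that acts by antisymmetric maps. Hence the
operators $\varphi_w$ commute, and $\varphi_w=0$ for $w$ in the sum $W_1$ of their
images. By (\ref{c2}),
$\tr\varphi_{Mw}^2=\tr(L[\varphi_w,\varphi_{Mw}])=0$, so that
\begin{equation}\label{phiM}
\varphi_{Mw}=[L,\varphi_w]=0 .
\end{equation}
Thus $L$ preserves $W_1$. So does $T$, by the second equation in (\ref{c1}) with
$w'\in W_1$. For any $m\in W$ the map $w\mapsto\varphi_wm$ induces zero on both
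$W_1$ and $W/W_1$, and so it drops out of traces and determinants. From (\ref{cr})
and (\ref{c2}) we get
\begin{gather}
\chi=(\ep+\tr T)\,\theta,\qquad\tr A_0=\tr(T^2-\ep T),\label{traces}\\
\det(\ep+L-T)\,\det M=\det(L^2+\ep L-A_0).\label{det}
\end{gather}

We call the algebra \emph{nondegenerate} if the determinant (\ref{det}) is
nonzero. Then $\varphi=0$ by (\ref{phiM}). Moreover, the change
$D\to D+m-\frac12|m|^2Z$, $w\to w-(m,w)Z$ replaces $\ell$ by $\ell-(\ep+L-T)m$, so
we can set $\ell=0$. What remains is a pair $(L,T)$ that solves
\begin{equation}\label{riccati}
T^2-\ep T+[T,L]=A_0 .
\end{equation}
Conversely, if (\ref{riccati}) holds then $\vec a=e^{-tL}e^{tM}w$ solves
$\partial_u^2\vec a=A(u)\vec a$. The vector fields
\begin{equation}\label{killing}
\partial_v,\qquad\vec a\cdot\partial_{\vec x}-(\partial_u\vec a\cdot\vec x)\,\partial_v,\qquad
\partial_t-\ep v\,\partial_v-(L\vec x)\cdot\partial_{\vec x}
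\end{equation}
are then Killing vectors, independent at every point, and they satisfy (\ref{cr})
with $\varphi=0$, $\ell=0$. For $\ep=1$ the vector $Z$ is fixed by the relation
$\Lambda_xZ=\theta(x)Z$. Two such algebras are therefore conjugate if and only if
their pairs $(L,T)$ are related by a simultaneous orthogonal conjugation.

\subsection{The isotropic wave}
The wave of \cite{papa,ht} has $\ep=1$ and $A_0=-k\,{\bf 1}$ with $k\neq0$, and
$L$ is arbitrary. The eigenvalues of $L^2+L-A_0$ are $k-\rho^2+i\rho$ with real
$\rho$, and they never vanish. Thus \emph{all dualizing algebras of the isotropic
wave, in any dimension, are nondegenerate and conjugate to one of the algebras
(\ref{killing})}.

For $k=\nu(1-\nu)<\frac14$ we can list them. Define $P$ by
\begin{equation}\label{projector}
T=\nu P+(1-\nu)(1-P).
\end{equation}
Solving the equation for $\vec a$ we get
$e^{tM}=e^{\nu t}e^{tL}P+e^{(1-\nu)t}e^{tL}(1-P)$. Comparison of the exponents
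shows that $P$ is the spectral projector of $M$ for the eigenvalues with real part
$\nu$, and that $e^{tL}$ preserves the images of $P$ and $1-P$. The solutions of
(\ref{riccati}) are thus given by all projectors $P$, not necessarily orthogonal,
and all antisymmetric $L$ that commute with $P$.

For $d=2$ we can take any $k\neq0$. Let
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$,
$\sigma=\diag(1,-1)$ and $L=\rho J$. After a rotation
$T=\nu+\frac12(\beta J+\gamma\sigma)$, and (\ref{riccati}) splits into
\[
(2\nu-1)\beta=(2\nu-1)\gamma=\rho\gamma=0,\qquad\nu^2-\nu+\tfrac14(\gamma^2-\beta^2)=-k.
\]
The complete list is therefore
\begin{align}
T&=\nu\,{\bf 1},&&\nu(1-\nu)=k,\label{famI}\\
T&=\tfrac12(1+\beta J+\gamma\sigma),&&\gamma^2=1-4k+\beta^2,\quad\rho\gamma=0.\label{famII}
\end{align}
The algebras used in \cite{ht,hp13} are (\ref{famI}) and the case $\beta=0$ of
(\ref{famII}). Both require $k\leq\frac14$. The algebras with $\beta\neq0$, which
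contain a Heisenberg algebra and exist for every $k$, were not used there.

\section{Construction of dual backgrounds}\label{secD}
Let $\g$ be any of the algebras (\ref{cr}). On $\g^*$ we use the coordinates
$p=\hat Z$, $q=\hat D$ and $\eta=\xi|_W$. We define $\tu$ by
\[
\dot p\equiv\frac{dp}{d\tu}=1-\ep p^2 .
\]
For $\ep=0$ we have $p=\tu$. For $\ep=1$ we have $p=\tanh\tu$ in the region
$|p|<1$ and $p=\coth\tu$ in the regions $|p|>1$.

\subsection{Dilaton}
From (\ref{frames}) and (\ref{cr}),
\begin{equation}\label{Vp}
V^\pm_xp=(\ep p\pm1)\theta(x),\qquad V_x^\pm\tu=\frac{\theta(x)}{\pm1-\ep p},\qquad
V_Z^\pm=(\pm1-\ep p)\,\partial_q .
\end{equation}
Inserting $y=Z$ into (\ref{conn}) we find $\nabla^\pm\partial_q=0$. Moreover
$\tG(\partial_q,\cdot)=d\tu$. The form $d\tu$ is thus null and parallel for both
connections, and so also for the Levi--Civita connection.

We have $\Ric=-\tr A_0\;\theta\otimes\theta$ and
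$\theta(\Lambda_yz)=-\ep\,\theta(y)\theta(z)$. By (\ref{traces}) and (\ref{Vp}),
the identity (\ref{ricci}) becomes
\[
\Ric^+-\nabla^+d\Psi=\big(2\ep+\tr(T^2+\ep T)\big)\,\dot p\;d\tu\otimes d\tu .
\]
The right--hand side is a constant multiple of the Hessian of $\int p\,d\tu$. The
row and the column of $E_0-\Pi$ that belong to $Z$ have one nonzero entry each, so
$\Psi=\ln|1-\ep p^2|+\ln\det(1-\Pi_W)$, where $\Pi_W$ is the restriction of $\Pi$
to $W$. Since $\ln|1-\ep p^2|=-2\ep\int p\,d\tu$, equations (\ref{bt1}) and
(\ref{bt2}) are solved by
\begin{equation}\label{dilaton}
\tPhi=c_0+c_1\tu+\ln\det(1-\Pi_W)+\tr(T^2+\ep T)\int p\,d\tu .
\end{equation}
Here $c_0,c_1$ are arbitrary, and the integral equals $-\frac12\ln|1-p^2|$ for
$\ep=1$ and $\frac12p^2$ for $\ep=0$.

It remains to check (\ref{bt3}). The difference $\tPhi-\Psi$ is a function of
$\tu$, so its gradient is null and its Laplacian vanishes. At $\xi=0$ the
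right--hand side of (\ref{bt3}) is therefore (\ref{scal}), the scalar curvature of
the plane wave, which is zero. This right--hand side is locally constant and is a
rational function of $\xi$, so it vanishes identically. We have proved the first
result.

\medskip\noindent
\emph{Let $\g$ be any dualizing algebra of a singular wave (\ref{wave}), or a
dualizing algebra of a regular wave that contains $\partial_v$. Then the dual
background with the dilaton (\ref{dilaton}) satisfies the conformal invariance
conditions (\ref{bt1})--(\ref{bt3}).}

\subsection{Metric and torsion}
Suppose first that $\varphi\neq0$. By (\ref{cr}), only the components of $f_{abc}$
with all indices in $W$ contribute to $\kappa_1$, so $\kappa_1>0$. The form $\chi$
is null and (\ref{scal}) vanishes, so (\ref{origin}) gives
$\widetilde R(0)=\frac52\kappa_1>0$. The dual is not a plane wave. This case does
occur. One can multiply the four--dimensional isotropic wave by a line and add to
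the algebra (\ref{famI}) a screw motion along this line.

Let now $\varphi=0$, so that $\Pi_W=p\,\Omega$. With $b=M^\top\eta+p\,\ell$, block
inversion in (\ref{dual}) gives
\begin{align}
\tF={}&(1+\ep p)\,d\tu\otimes dq+(1-\ep p)\,dq\otimes d\tu\nonumber\\
&+\big(d\eta+(1+\ep p)\,b\,d\tu\big)^\top\otimes(1-p\Omega)^{-1}\big(d\eta-(1-\ep p)\,b\,d\tu\big).\label{dualF}
\end{align}
The transverse block depends only on $\tu$ and its symmetric part is positive. The
mixed terms are of degree at most one in $\eta$, and the coefficient of $d\tu^2$
is of degree at most two. A $\tu$--dependent affine change $\eta\to\zeta$ makes the
transverse metric Euclidean and removes the curl of the mixed term. If $\zeta=0$ is
chosen along a geodesic, a shift of $q$ by a quadratic polynomial in $\zeta$ then
gives the Brinkmann form
\begin{equation}\label{brink}
\tG=2\,d\tu\,d\tilde v+\zeta^\top\tA_B(\tu)\,\zeta\,d\tu^2+d\zeta^2,\qquad
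\tH=\tfrac12(h_B(\tu))_{ij}\,d\tu\wedge d\zeta^i\wedge d\zeta^j .
\end{equation}

To find the two matrices we work in the transverse bundle
$\partial_q^\perp/{\bf R}\partial_q$. The frame $\partial/\partial\zeta^i$ of this
bundle is parallel for the Levi--Civita connection $\nabla$. For transverse $X$,
(\ref{brink}) gives
\begin{equation}\label{screen}
\begin{gathered}
\nabla^\pm=\nabla\pm\tfrac12h_B\,d\tu,\\
R^+(X,Y)Y'=(Y\tu)(Y'\tu)\big(-\tA_B+\tfrac12\dot h_B+\tfrac14h_B^2\big)X.
\end{gathered}
\end{equation}
We compare this with (\ref{conn}) and (\ref{Rplus}). Let $\tA$ and $h$ be the
matrices of the same operators in the orthonormal frame $V_w^+$, $w\in W$. Modulo
$\partial_q$ we have $V_w^\pm=((\pm1-p\Omega)w)\cdot\partial_\eta$, so that
\[
V_w^-=-V^+_{Cw},\qquad C=(1-p\Omega)^{-1}(1+p\Omega).
\]
By (\ref{conn}) and (\ref{Vp}), the two connections in the frame $V^+_w$ are
\[
\nabla^+=d-(1+\ep p)L\,d\tu,\qquad\nabla^-=C\big(d+(1-\ep p)L\,d\tu\big)C^{-1}.
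\]
Their difference is the torsion,
\begin{equation}\label{dualh}
h=2\dot p\,\Omega(1-p^2\Omega^2)^{-1}-(1+\ep p)L-(1-\ep p)CLC^{-1}.
\end{equation}
Their mean is $\nabla$, so the orthogonal matrix $U(\tu)$ that leads to the
Brinkmann frame satisfies
\begin{equation}\label{dualU}
\dot U=\big((1+\ep p)L+\tfrac12h\big)U,\qquad\tA_B=U^{-1}\tA U,\qquad h_B=U^{-1}hU.
\end{equation}

Next we put $X=V_w^+$, $Y=V_D^-$ and $Y'=V_D^+$ in (\ref{Rplus}). We have
${\cal Q}\partial_q=0$ and ${\cal Q}V_w^-=-V^+_{Tw}$, so ${\cal Q}$ acts on the
transverse bundle by the matrix $Q=TC^{-1}$. Further,
$\nabla^+_YY'=-\ep Y'-V^+_\ell$ and $\nabla^-_XY=-V^-_{Tw}$. The three terms of
(\ref{Rplus}), with their signs, are therefore
\[
-\ep Q,\qquad(1-\ep p)\,\partial_pQ-[L,Q],\qquad-T^2 .
\]
Since $(Y\tu)(Y'\tu)=-1/\dot p$, the symmetric part of (\ref{screen}) yields
\begin{equation}\label{dualA}
\tA=\tfrac14h^2-\tfrac12\dot p\,(S+S^\top),\qquad S=T^2+\ep Q+[L,Q]-(1-\ep p)\,\partial_pQ .
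\end{equation}

The dilaton (\ref{dilaton}) now depends only on $\tu$. A background (\ref{brink})
with such a dilaton that solves the one--loop equations receives no higher order
corrections in $\alpha'$ \cite{ak,hs}. This completes the second result.

\medskip\noindent
\emph{Under the assumptions of the first result, the dual is a plane wave if and
only if the algebra is translational. It is then given by
(\ref{brink}), (\ref{dualh})--(\ref{dualA}) and is conformally invariant to all
orders in $\alpha'$. This holds for every dualizing algebra of the isotropic wave
in any dimension, and of any singular wave in four dimensions.}

\medskip\noindent
For the last assertion, note that when $d=2$ a nonzero $\varphi_w$ would give
$W_1=W$, whereas $\varphi$ vanishes on $W_1$.

For symmetric $T$ the formulas simplify to
\begin{equation}\label{symT}
h=-2L,\qquad\tA=L^2-\dot p\,(T^2+\ep T+[L,T]),\qquad U=\exp\Big(\ep L\int p\,d\tu\Big).
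\end{equation}
The algebra (\ref{famI}) then reproduces the torsion and dilaton of \cite{ht}. For
$T=\diag(\nu,1-\nu)$ and $L=0$ we recover the profile
$-\diag\big(\nu(\nu+1),(\nu-1)(\nu-2)\big)/\cosh^2\tu$ of \cite{hp13}.

\subsection{New duals in four dimensions}
For the algebras (\ref{famII}) put $\Delta=1+\beta^2p^2$ and
$\psi=\arctan(\beta p)$. Then $\Omega=-\beta J$, $C=e^{-2\psi J}$ and
$h=-2(\rho+\dot\psi)J$. Using $T^2=T-k$ and $[L,Q]=0$ we find
\[
\tfrac12\tr S=-k-\frac{(1+\beta^2)(\Delta-2)}{\Delta^2}.
\]
If $\gamma\neq0$ then $\rho=0$ and $U=e^{-\psi J}$, and the symmetric traceless
part of $U^{-1}SU$ is
\[
\tfrac12\gamma\sigma\big(1+e^{-2\psi J}-2(1-p)\,\partial_p\psi\,J\big)=\frac\gamma\Delta\,\sigma(1-\beta J).
\]
A constant rotation diagonalizes it. The dual background is thus
\begin{align}
\tA_B&=-\Big(\rho+\beta\,\frac{1-p^2}\Delta\Big)^2
+(1-p^2)\Big(k+\frac{(1+\beta^2)(\Delta-2)}{\Delta^2}-\frac{\gamma\sqrt{1+\beta^2}}\Delta\,\sigma\Big),\nonumber\\
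\tH&=-2\Big(\rho+\beta\,\frac{1-p^2}\Delta\Big)\,d\tu\wedge d\zeta^1\wedge d\zeta^2,\label{new}\\
\tPhi&=c_0+c_1\tu+\ln\Delta+(k-1)\ln|1-p^2|.\nonumber
\end{align}
Together with (\ref{symT}) for the algebras (\ref{famI}), these are all the duals
of the four--dimensional isotropic wave with respect to dualizing algebras.

For $p=\tanh\tu$ the fields (\ref{new}) are smooth for all real $\tu$. Take
$\rho=0$ and $\beta>0$ with $\beta^2\geq4k-1$. The quantity
\[
\int_{-\infty}^\infty|\tH_{\tu12}|\,d\tu=4\arctan\beta
\]
does not depend on the choice of Brinkmann coordinates, because $\tu$ is unique up
to affine changes. Different values of $\beta$ therefore give geometrically
different backgrounds, all dual to the same wave.

\section{Plurality of the dual models}\label{secP}
Let $\g$ and $\g'$ be algebras (\ref{killing}) of two singular waves, possibly
different, given by pairs $(L,T)$ and $(L',T')$. We shall solve the conditions
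(\ref{plural}).

\subsection{Isomorphisms of the doubles}
Since $A_0\neq0$, we have $T\neq0$, and ${\bf R}Z$ is the only null line preserved
by all $\Lambda_x$. The same holds for $\g'$. Hence $O_\pm Z$ is proportional to
$Z'$. Applying the first equation in (\ref{plural}) to $Z$ we get
$\theta'(O_\mp x)=\theta(x)$. It follows that $O_\pm Z=Z'$ and that $O_\pm D=D'$
modulo $Z'^\perp$.

Both maps induce isometries of $W\cong Z^\perp/{\bf R}Z$ onto $W'$. We identify
$W'$ with $W$ by means of $O_-$ and denote by $O$ the orthogonal matrix induced by
$O_+$. The first equation in (\ref{plural}), taken for $x=D$ on $W$ and for $x=w$
on $D$, gives
\begin{equation}\label{LT}
L'=L=OLO^{-1},\qquad T'=OT=TO^{-1}.
\end{equation}
By (\ref{cr}) the only nonzero components of $\tau$ are
\[
\tau(D,w,w')=2((L-\Omega)w,w'),
\]
so that $O_-^*\tau'=\tau$ gives $\Omega'=\Omega$. The transpose of (\ref{LT}) is
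$T'^\top=T^\top O^{-1}=OT^\top$, whence $\Omega'=O\Omega$. Therefore
\begin{equation}\label{OOm}
O\Omega=\Omega .
\end{equation}

Let $W_+=\ker(O-1)$ and $W_-=W_+^\perp$. By (\ref{LT}) and its transpose, $W_+$ is
invariant under $L$, $T$ and $T^\top$, and so is $W_-$. Write $T=T_+\oplus T_-$. By
(\ref{OOm}) the image of $\Omega$ lies in $W_+$, so $T_-$ is symmetric.

On $W_-$ the matrix $-O$ has no eigenvalue $-1$. Hence $-O=e^{2\Theta}$, where
$2\Theta$ is the principal logarithm, a real antisymmetric matrix. By (\ref{LT}),
$\Theta$ commutes with $L$ and anticommutes with $T_-$. On $W_-$ we thus have
\[
T'=-e^{2\Theta}T_-=e^{\Theta}(-T_-)e^{-\Theta},
\]
and $(L',T')$ is orthogonally conjugate to $(L,T_+\oplus(-T_-))$.

Conversely, let $W=W_+\oplus W_-$ be such a decomposition and
$(L',T')=(L,T_+\oplus(-T_-))$. Take $O_-=1$, and let $O_+$ be $-1$ on $W_-$ and $1$
on its orthogonal complement in $\g$. The conditions (\ref{plural}) then follow at
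once from (\ref{Lambda}) and the formula for $\tau$. This part holds for $\ep=0$
as well. We have obtained the third result.

\medskip\noindent
\emph{The models of singular waves given by $(L,T)$ and $(L',T')$ are Poisson--Lie
T--plural if and only if, up to a simultaneous orthogonal conjugation,}
\begin{equation}\label{flip}
L'=L=L_+\oplus L_-,\qquad T=T_+\oplus T_-,\qquad T'=T_+\oplus(-T_-),\qquad T_-^\top=T_-
\end{equation}
\emph{for some orthogonal decomposition $W=W_+\oplus W_-$.}

\medskip\noindent
The isomorphism constructed above exchanges the generators in $W_-$ with their
duals, so it is an Abelian T--duality along the corresponding commuting Killing
vectors. That isomorphisms of doubles can hide dualities with respect to subgroups
was noticed in low--dimensional examples in \cite{hp18}. The criterion says that
nothing else relates two of the present models.

\subsection{Duals of the same wave}
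By (\ref{riccati}), the operation (\ref{flip}) leaves $A_0$ unchanged on $W_+$ and
changes it on $W_-$ by
\[
A_0'-A_0=2\,(T_--[T_-,L_-]).
\]
Suppose that both algebras belong to the isotropic wave. Then $A_0'=A_0=-k\,{\bf 1}$
in every frame, so $T_-=[T_-,L_-]$. Multiplying by $T_-$ and taking the trace we
get $\tr T_-^2=0$. As $T_-$ is symmetric, it vanishes. Since every dualizing
algebra of this wave is conjugate to one of the form (\ref{killing}), we reach the
following conclusion.

\medskip\noindent
\emph{In any dimension and for any $k\neq0$, two dualizing algebras of the
isotropic wave give Poisson--Lie T--plural models if and only if they are
conjugate.}

\medskip\noindent
In particular, the two duals of \cite{ht}, given by $(\rho J,\nu\,{\bf 1})$ and
$(0,\diag(\nu,1-\nu))$, are not plural unless $\nu=\frac12$ and $\rho=0$, when the
two algebras coincide. The backgrounds (\ref{new}) with different $|\beta|$ are not
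plural either. Invariants of the doubles cannot detect the latter fact. For
$k<\frac14$ and all $\beta\neq0$, the algebra (\ref{famII}) is the Heisenberg
algebra extended by a diagonal derivation with eigenvalues $\nu,1-\nu,1$, so the
doubles are isomorphic.

Plurality implies conjugacy also for nondegenerate algebras of an arbitrary
singular wave in four dimensions. Indeed, $\tr A_0'=\tr A_0$ gives $\tr T_-=0$. For
$d=2$ either $T_-=0$, or $T=T_-$ is symmetric and traceless, and then
$(L,-T)=(JLJ^{-1},JTJ^{-1})$.

The implication does not extend to all homogeneous waves. For $d=4$ take
$L=J\oplus0$ and $T=\diag(\nu,\nu,-\nu,-\nu)$ with $0<\nu<1$. The pairs $(L,T)$ and
$(L,-T)$ are plural, and they belong to the same singular wave up to an exchange of
the two transverse planes. They are not conjugate, because $\tr(L^2T)\neq0$ changes
sign. For the regular wave with $d=2$ and $A_0={\bf 1}$, the pairs $(0,{\bf 1})$
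and $(0,\sigma)$ are plural, although only the second algebra is unimodular.

\section{Conclusion}
We have dualized the singular homogeneous plane waves of any dimension with respect
to all freely and transitively acting groups of isometries, and the regular waves
with respect to those groups that contain the null translation. All the duals
satisfy the ordinary conformal invariance conditions with the dilaton
(\ref{dilaton}). They are plane waves exactly for translational algebras, and then
they are exact backgrounds given by (\ref{dualh})--(\ref{dualA}). For the metric
studied in \cite{ht} this completes the list of duals by the family (\ref{new}),
which covers also $k>\frac14$.

The criterion (\ref{flip}) shows that the plurality caused by the choice of the
isometry subgroup differs from Poisson--Lie T--plurality, as was suggested in
\cite{ht}. For the isotropic singular wave no two non--conjugate subgroups give
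plural models. For regular waves, and for anisotropic singular waves in six
dimensions, some of them do.

We have not treated original backgrounds with torsion, regular waves with groups
that lack the null translation, or plurality of the degenerate algebras that are
not of the form (\ref{killing}). For duals that are not plane waves, conformal
invariance has been shown only at one loop.

\begin{thebibliography}{99}
\bibitem{papa} G. Papadopoulos, J.G. Russo, A.A. Tseytlin, \emph{Solvable model of strings in a time-dependent plane-wave background}, Class. Quantum Grav. 20 (2003) 969.
\bibitem{blau} M. Blau, M. O'Loughlin, \emph{Homogeneous plane waves}, Nucl. Phys. B 654 (2003) 135.
\bibitem{oq} X.C. de la Ossa, F. Quevedo, \emph{Duality symmetries from non-abelian isometries in string theory}, Nucl. Phys. B 403 (1993) 377.
\bibitem{klise} C. Klim\v c\'{\i}k, P. \v Severa, \emph{Dual non-Abelian duality and the Drinfeld double}, Phys. Lett. B 351 (1995) 455.
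\bibitem{unge} R. von Unge, \emph{Poisson-Lie T-plurality}, JHEP 07 (2002) 014.
\bibitem{ht} L. Hlavat\'y, M. Turek, \emph{Nonabelian dualization of plane wave backgrounds}, arXiv:1201.5939.
\bibitem{hp13} L. Hlavat\'y, I. Petr, \emph{New solvable sigma models in plane-parallel wave background}, arXiv:1308.0153.
\bibitem{hp14} L. Hlavat\'y, I. Petr, \emph{Plane-parallel waves as duals of the flat background}, Class. Quantum Grav. 32 (2015) 035005.
\bibitem{hnp} L. Hlavat\'y, P. Novotn\'y, I. Petr, \emph{Eight-dimensional Manin triples, Yang-Baxter deformations and solutions of Supergravity Equations}, arXiv:2606.09349.
\bibitem{ag} D.V. Alekseevsky, A.S. Galaev, \emph{Conformally homogeneous Lorentzian spaces}, arXiv:2407.03095.
\bibitem{gr1} E. Garc\'{\i}a-R\'{\i}o, R. Rodr\'{\i}guez-Gigirey, R. V\'azquez-Lorenzo, \emph{Four-dimensional pp-wave Lie groups and harmonic curvature}, arXiv:2602.08650.
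\bibitem{gr2} E. Garc\'{\i}a-R\'{\i}o, I. Guti\'errez-Rodr\'{\i}guez, R. Rodr\'{\i}guez-Gigirey, R. V\'azquez-Lorenzo, \emph{Homogeneous Lorentzian four-manifolds and Lie groups}, arXiv:2612.24917.
\bibitem{egrsv} S. Elitzur, A. Giveon, E. Rabinovici, A. Schwimmer, G. Veneziano, \emph{Remarks on non-Abelian duality}, Nucl. Phys. B 435 (1995) 147.
\bibitem{hko} M. Hong, Y. Kim, E. \'O Colg\'ain, \emph{On non-Abelian T-duality for non-semisimple groups}, arXiv:1801.09567.
\bibitem{wulff} L. Wulff, \emph{Trivial solutions of generalized supergravity vs non-abelian T-duality anomaly}, arXiv:1803.07391.
\bibitem{cfmp} C.G. Callan, D. Friedan, E.J. Martinec, M.J. Perry, \emph{Strings in background fields}, Nucl. Phys. B 262 (1985) 593.
\bibitem{hitchin} N. Hitchin, \emph{Brackets, forms and invariant functionals}, Asian J. Math. 10 (2006) 541.
\bibitem{sv} P. \v Severa, F. Valach, \emph{Courant algebroids, Poisson-Lie T-duality, and type II supergravities}, arXiv:1810.07763.
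\bibitem{besse} A.L. Besse, \emph{Einstein Manifolds}, Springer, 1987.
\bibitem{milnor} J. Milnor, \emph{Curvatures of left invariant metrics on Lie groups}, Adv. Math. 21 (1976) 293.
\bibitem{ak} D. Amati, C. Klim\v c\'{\i}k, \emph{Nonperturbative computation of the Weyl anomaly for a class of nontrivial backgrounds}, Phys. Lett. B 219 (1989) 443.
\bibitem{hs} G.T. Horowitz, A.R. Steif, \emph{Spacetime singularities in string theory}, Phys. Rev. Lett. 64 (1990) 260.
\bibitem{hp18} L. Hlavat\'y, I. Petr, \emph{Poisson-Lie T-plurality revisited. Is T-duality unique?}, arXiv:1811.12235.
\end{thebibliography}
\end{document}
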